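\documentclass[a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb, fullpage, enumerate}

\newcommand{\C}{\mathfrak{C}_n}
\newcommand{\full}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Elementary proofs of the isomorphism results for the groups $V_n(G)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleak, Donoven and Jonu\v{s}as proved that the Thompson-like group $V_n(G)$ is isomorphic to the Higman--Thompson group $V_n$ exactly when $G\leq S_n$ is semiregular. They also proved that $V_n(HG)\cong V_n(G)$ when $H$ is semiregular and $G$ normalises $H$ and preserves an orbit transversal of $H$. We give short proofs of both results from the definitions, without Rubin's Theorem, transducers, or a generating set for $V_n$. The isomorphism records itineraries under a twisted shift map. The non-isomorphism comes from counting conjugacy classes of elements of prime order.
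\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the groups $V_n(G)$ obtained by enlarging the Higman--Thompson group $V_n$ with a permutation group $G\leq S_n$. We begin with their definition.

Fix $n\geq 2$, let $X=\{1,\ldots,n\}$, and let $\C=X^\omega$ be the Cantor space of infinite words. The \emph{cone} $[\alpha]$ of a finite word $\alpha$ consists of the points that begin with $\alpha$. Cones form a basis of clopen sets, and any two of them are nested or disjoint. Two partitions of $\C$ into cones $[\alpha_1],\ldots,[\alpha_k]$ and $[\beta_1],\ldots,[\beta_k]$ determine a homeomorphism $\alpha_i\xi\mapsto\beta_i\xi$, and these homeomorphisms form the group $V_n$ of \cite{Higman}. A permutation $g\in S_n$ acts on words letter by letter. The \emph{iterated permutation} $[\alpha]_g$ sends $\alpha\xi$ to $\alpha(\xi\cdot g)$ and fixes the points outside $[\alpha]$. For $G\leq S_n$, put
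\[
V_n(G)=\langle V_n,\ [\alpha]_g : g\in G,\ \alpha\in X^*\rangle .
\]

Farley and Hughes \cite{FH} showed that $V_n(G)\cong V_n$ forces $G$ to be \emph{semiregular}, that is, to act freely on $X$. Bleak, Donoven and Jonu\v{s}as \cite{BDJ} reproved this and established the converse. Both proofs of necessity rest on Rubin's reconstruction theorem \cite{Rubin} (see also \cite{BEM}). For sufficiency, \cite{BDJ} builds a transducer and its inverse, quotes the fact that small swaps generate $V_n$, and conjugates two families of generators in each direction. Donoven and Olukoya \cite{DO} later placed that construction in a general theory of conjugates of $V_n$ by synchronizing transducers.

Our proof of necessity replaces Rubin's Theorem by a count of conjugacy classes of elements of prime order $p$. This invariant is due to Higman \cite{Higman}; see also \cite[Section 6]{DM}. Aroca \cite{Aroca} used it, for primes dividing neither $|G|$ nor $n-1$, to recover $n$ from $V_n(G)$. We use instead a prime dividing the order of a point stabiliser of $G$. The observation we add is that distinct classes of order $p$ in $V_n$ stay distinct in $V_n(G)$. It is then enough to exhibit one further class.

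For sufficiency we use the same conjugating homeomorphism as \cite{BDJ}, but we describe it as an itinerary map and apply it to partially defined generators. Their conjugates can be read off from the definition, and one equation gives both inclusions. Describing such groups by local generators is the standard viewpoint of topological full groups \cite{Matui, Nek04}, and our change of generators is a change of basis in the sense of Nekrashevych \cite[Chapter 2]{NekBook}. None of the results cited above is used in our proofs.

\subsection{Some further notation}
Maps act on the right, so $fg$ means $f$ followed by $g$. We identify $g\in S_n$ with the homeomorphism $[\emptyset]_g$, and write $\lfloor g\rfloor$ for the map that applies $g$ to the first letter only. For $x\in X$, let $P_x:\C\to[x]$ be the map $\xi\mapsto x\xi$, and put $P=\{P_x:x\in X\}$. A \emph{$G$-similarity} is a map
\[
[\alpha]\to[\beta],\qquad \alpha\xi\mapsto\beta(\xi\cdot g),\qquad\text{with } g\in G.
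\]
When $g=id$ we call it a \emph{prefix replacement}.

Let $S$ be a set of homeomorphisms between clopen subsets of $\C$. We compose such maps on the largest domain where this makes sense. Write $\full{S}$ for the group of homeomorphisms of $\C$ that agree, near each point, with a finite product of members of $S$ and their inverses. By definition, $\full{S}$ does not change if we add to $S$ maps that are locally such products, and $A^{-1}\full{S}A=\full{A^{-1}SA}$ for every homeomorphism $A$ of $\C$.

\subsection{Statement of Results}
We prove the two main theorems of \cite{BDJ}, keeping their numbering.

\begin{thm}\label{thm:semi}
For $n\geq2$, the subgroups $G\leq S_n$ with $V_n(G)\cong V_n$ are exactly the semiregular ones.
\end{thm}

\begin{thm}\label{thm:full}
Suppose that $n\geq 2$, that $H\leq S_n$ is semiregular, and that $R\subseteq X$ meets each $H$-orbit exactly once. If $G\leq S_n$ normalises $H$ and preserves $R$ setwise, then $HG$ is a subgroup of $S_n$ and $V_n(HG)\cong V_n(G)$.
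\end{thm}

\section{Semiregular Groups}\label{sec:semi}

Here we show that $V_n(G)\cong V_n$ forces $G$ to be semiregular. We first record the standard local description of $V_n(G)$, which both theorems need.

\begin{lem}\label{lem:local}
For every $G\leq S_n$ we have $V_n(G)=\full{G\cup P}$. If $f$ lies in this group, then every clopen set $U$ is a finite disjoint union of cones on each of which $f$ is a $G$-similarity.
\end{lem}

\begin{proof}
The inverse of a $G$-similarity is a $G$-similarity, and so is its restriction to a subcone. Since cones are nested or disjoint, a product of $G$-similarities is therefore empty or a $G$-similarity. The members of $G\cup P$ are $G$-similarities, so any $f\in\full{G\cup P}$ is a $G$-similarity near each point. Compactness now gives the partition of $U$.

Taking $U=\C$, we can write $f$ as $\alpha_i\xi\mapsto\beta_i(\xi\cdot g_i)$ for two partitions of $\C$ into cones. Then $f=v\prod_i[\beta_i]_{g_i}\in V_n(G)$, where $v\in V_n$ is the map $\alpha_i\xi\mapsto\beta_i\xi$. Conversely, a $G$-similarity deletes some letters, applies an element of $G$, and prepends some letters. Hence the generators of $V_n(G)$ lie in $\full{G\cup P}$.
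\end{proof}

\subsection{Elements of prime order}
For clopen sets $U$ and $U'$, write $U\sim U'$ if some bijection $U\to U'$ is a prefix replacement near each point. This is an equivalence relation, and sets that can be partitioned into the same number of cones are equivalent. We need two consequences.
\begin{enumerate}[(a)]
\item \emph{There are at most $n$ equivalence classes.} Subdividing a cone adds $n-1$ cones to a partition. So two nonempty clopen sets are equivalent if they have partitions into cones whose sizes agree modulo $n-1$. The empty set gives one more class.
\item \emph{If $f\in V_n(G)$, then $U\sim U\cdot f$.} By Lemma \ref{lem:local}, $f$ carries a partition of $U$ into cones to a partition of $U\cdot f$ into cones.
\end{enumerate}

Let $s\in V_n$ have prime order $p$. A \emph{frame} for $s$ is a pair $(F,D)$ of clopen sets such that $F$ is the fixed set of $s$ and
\begin{equation}\label{eq:frame}
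\C=F\sqcup D\sqcup (D\cdot s)\sqcup\cdots\sqcup (D\cdot s^{p-1}).
\end{equation}
The next lemma is a form of Higman's description of these elements.

\begin{lem}\label{lem:frame}
Every element of prime order $p$ in $V_n$ has a frame. If two such elements $s$ and $t$ have frames $(F,D)$ and $(F',D')$ with $F\sim F'$ and $D\sim D'$, then they are conjugate in $V_n$.
\end{lem}

\begin{proof}
Near a fixed point, $s$ is a prefix replacement $[\alpha]\to[\beta]$. The cones $[\alpha]$ and $[\alpha]\cdot s=[\beta]$ meet, so they are nested. A strict inclusion would persist under powers of $s$, contradicting $s^p=id$. Thus $\alpha=\beta$ and $s$ fixes $[\alpha]$ pointwise. The fixed set $F$ is therefore open.

Let $D$ be the set of points $\xi$ with $\xi<\xi\cdot s^i$ lexicographically for all $0<i<p$. It is open, since a strict inequality is decided by finite prefixes. Each orbit outside $F$ has $p$ points, exactly one of which lies in $D$. So \eqref{eq:frame} holds, and its parts are clopen because they are all open.

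For the second claim, let $u:F\to F'$ and $v:D\to D'$ witness the equivalences. Define $w$ to be $u$ on $F$ and $s^{-i}vt^i$ on $D\cdot s^i$ for $0\leq i<p$. Then $w$ is a bijection of $\C$ with $sw=wt$. It is a prefix replacement near each point, so $w\in V_n$ by Lemma \ref{lem:local}.
\end{proof}

\subsection{Semiregularity}
We can now compare the conjugacy classes of the two groups.

\begin{cor}\label{cor:necessity}
If $G\leq S_n$ is not semiregular, then $V_n(G)\not\cong V_n$.
\end{cor}

\begin{proof}
Some point stabiliser of $G$ is nontrivial, so it contains an element $g$ of prime order $p$. By (a) and Lemma \ref{lem:frame}, the number $c$ of conjugacy classes of elements of order $p$ in $V_n$ is finite.

These classes stay distinct in $V_n(G)$. Indeed, let $s,t\in V_n$ have order $p$, and suppose $t=f^{-1}sf$ with $f\in V_n(G)$. If $(F,D)$ is a frame for $s$, then $(F\cdot f,D\cdot f)$ is a frame for $t$. By (b) and Lemma \ref{lem:frame}, $s$ and $t$ are conjugate in $V_n$.

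The fixed set of $g$ in $\C$ is $Y^\omega$, where $Y$ is the set of letters fixed by $g$. As $\emptyset\neq Y\neq X$, this set is nonempty and contains no cone, so it is not open. By Lemma \ref{lem:frame}, no conjugate of $g$ lies in $V_n$. Hence $V_n(G)$ has at least $c+1$ conjugacy classes of elements of order $p$, while $V_n$ has $c$.
\end{proof}

\section{Conjugators as itineraries}\label{sec:itinerary}

From now on, $H$, $R$ and $G$ are as in Theorem \ref{thm:full}. Since $H$ acts freely, each letter $x$ is moved into $R$ by exactly one element $h_x\in H$. So each $H$-orbit in $\C$ has exactly one point whose first letter lies in $R$. The \emph{twisted shift} $T:\C\to\C$ passes to that point and then deletes its first letter:
\[
(x\xi)\cdot T=\xi\cdot h_x .
\]
For $h\in H$ and $g\in G$ we have
\begin{equation}\label{eq:T}
hT=T\qquad\text{and}\qquad gT=Tg.
\end{equation}
The first equation holds because $\xi\cdot T$ depends only on the $H$-orbit of $\xi$. The second holds because $g$ permutes the $H$-orbits, preserves $R$, and commutes with deleting the first letter.

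Define $\xi\cdot A$ to be the \emph{itinerary} of $\xi$: the infinite word formed by the first letters of
\[
\xi,\quad \xi\cdot T,\quad \xi\cdot T^2,\quad\ldots
\]
Finally, put $Q_x=h_x^{-1}P_x$ and $Q=\{Q_x:x\in X\}$. Thus $Q_x$ maps $\C$ onto $[x]$, and $Q_xT=id$.

\begin{lem}\label{lem:A}
The map $A$ is a homeomorphism of $\C$, and for all $x\in X$, $h\in H$ and $g\in G$,
\[
Q_xA=AP_x,\qquad hA=A\lfloor h\rfloor,\qquad gA=Ag.
\]
\end{lem}

\begin{proof}
Induction using $hT=T$ gives $(x_1x_2\ldots)\cdot T^i=(x_{i+1}x_{i+2}\ldots)\cdot h_{x_i}$ for $i\geq1$. Therefore
\begin{equation}\label{eq:A}
(x_1x_2x_3\ldots)\cdot A=x_1\,(x_2\cdot h_{x_1})\,(x_3\cdot h_{x_2})\ldots
\end{equation}
For any prescribed image we can solve uniquely for $x_1,x_2,\ldots$ in turn. So $A$ is a continuous bijection of the compact Hausdorff space $\C$, and hence a homeomorphism.

By $Q_xT=id$ and \eqref{eq:T}, the forward $T$-orbits of $\xi\cdot Q_x$, $\xi\cdot h$ and $\xi\cdot g$ are
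\[
\begin{array}{llll}
\xi\cdot Q_x,\quad & \xi, & \xi\cdot T, & \ldots\\[2pt]
\xi\cdot h, & \xi\cdot T, & \xi\cdot T^2, & \ldots\\[2pt]
\xi\cdot g, & \xi\cdot Tg,\quad & \xi\cdot T^2g,\quad & \ldots
\end{array}
\]
Reading the first letters along each row gives the three identities.
\end{proof}

Formula \eqref{eq:A} shows that $A$ is the homeomorphism induced by the transducer $A_{H,R,id}$ of \cite{BDJ}.

\section{Isomorphism}

Both theorems now follow.

\begin{proof}[Proof of Theorem \ref{thm:full}]
The set $HG$ is a group because $G$ normalises $H$. Since $Q_x=h_x^{-1}P_x$ and $P_x=h_xQ_x$, Lemma \ref{lem:local} gives
\[
V_n(HG)=\full{H\cup G\cup P}=\full{H\cup G\cup Q}.
\]
Conjugating the last set of generators by Lemma \ref{lem:A}, we obtain
\[
A^{-1}V_n(HG)A=\full{\{\lfloor h\rfloor:h\in H\}\cup G\cup P}=\full{G\cup P}=V_n(G).
\]
The middle equality holds because $\lfloor h\rfloor$ agrees with $P_x^{-1}P_{x\cdot h}$ on each cone $[x]$.
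\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Theorem \ref{thm:full} with $G$ trivial shows that $V_n(H)\cong V_n$ for every semiregular $H$. Corollary \ref{cor:necessity} gives the converse.
\end{proof}

\section{Examples and Remarks}

Identify $X$ with an abelian group of order $n$. Let $H$ be its group of translations, let $R=\{0\}$, and let $G$ be any group of automorphisms of $X$. Then \eqref{eq:A} is the difference operator
\[
(x_1,x_2,x_3,\ldots)\mapsto(x_1,\ x_2-x_1,\ x_3-x_2,\ \ldots).
\]
The last two identities of Lemma \ref{lem:A} say that adding a constant to a sequence changes only the first term of its image, and that automorphisms commute with taking differences. The groups $\mathbb{Z}/2$, $\mathbb{Z}/3$ and $(\mathbb{Z}/2)^2$ give the following examples from \cite{BDJ}:
\[
V_2(S_2)\cong V_2,\qquad V_3(S_3)\cong V_3(S_2),\qquad V_4(A_4)\cong V_4(C_3),\qquad V_4(S_4)\cong V_4(S_3).
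\]

\begin{rem}
The count in Section \ref{sec:semi} takes the place of Rubin's Theorem, which implies that any isomorphism $V_n(G)\to V_n$ is conjugation by a homeomorphism. A reader willing to quote that theorem needs only the openness of $F$ in Lemma \ref{lem:frame} and the fact that $Y^\omega$ is not open. This is the finite order case of the dynamical argument in \cite[Section 2]{BDJ}.
\end{rem}

\begin{rem}
Property (b) also holds for every automorphism of the rooted $n$-ary tree, since such a map permutes the cones. Let $\Gamma$ be any group lying between $V_n$ and the group generated by $V_n$ and all these automorphisms. The proof of Corollary \ref{cor:necessity} shows that $\Gamma\not\cong V_n$ whenever $\Gamma$ has an element of prime order whose fixed set is not open.
\end{rem}

\end{document}
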